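\documentclass[aps,prb,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cE{{\cal E}}
\def\cZ{{\cal Z}}
\def\cL{{\cal L}}
\def\cQ{{\cal Q}}
\def\cD{{\cal D}}
\def\Prob{{\rm Prob}}

\begin{document}

\title{On the level spacing exponent of critical states in a chain with power-law hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that in the chain with diagonal disorder and non-random hopping $|m-n|^{-\mu}$, $1<\mu<3/2$, the level spacing below a critical uppermost state of correlation dimension $D_2<1$ scales as $N^{-\lambda}$ with $\lambda=\max\{\mu-1,(2-D_2)/4\}$. Malyshev's conjecture that $\lambda$ keeps its bare value is therefore true for $D_2\ge 6-4\mu$ and false otherwise. At the transition point of a sample, which lies at disorder of order $(\ln N)^{1-\mu}$, the exponent is $1/2$ for every $\mu$. At fixed disorder the mean spacing obeys no power law with $\lambda>0$.
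\end{abstract}

\maketitle

The localization-delocalization transition (LDT) introduced by Anderson~\cite{Anderson} is usually characterized by the fractal dimensions of wave functions and by the statistics of energy levels (Ref.~\cite{Evers} gives a review). The two are linked, since levels repel to the extent that their states overlap. Fyodorov and Mirlin found that neighboring critical states overlap strongly although they are sparse~\cite{FM}. On this ground Malyshev conjectured that the exponent in the size scaling of the nearest level spacing, $S\propto N^{-\lambda}$, keeps its zero-disorder value as long as the states are extended or critical~\cite{Malyshev}. He tested this numerically in a chain with hopping $|m-n|^{-\mu}$, where an LDT had been predicted at the upper band edge for $1<\mu<3/2$~\cite{Rodriguez,MMD}. For $\mu=4/3$ and $N\le65536$ he obtained $\lambda=1/3$ and the correlation dimension $D_2=0.66$.

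Band edge transitions of this kind were later treated by the perturbative renormalization group~\cite{Syzranov,Garttner}. The tail states of the model~\cite{Tikhonov} and its ground state in momentum space~\cite{Bahovadinov} have been studied, and rare regions were argued to destroy the analogous critical point of Dirac fermions~\cite{Nandkishore}. Rigorous results include Lifshitz tails for the fractional Anderson model~\cite{Gebert} and localization at any disorder for $\mu>3/2$~\cite{Jiang}. For nearest-neighbor hopping, convergence of the extreme levels to their continuum values is known when the disorder vanishes as a power of the size~\cite{Biskup}. The work closest to ours is that of Aizenman, Shamis and Warzel~\cite{ASW}. They proved that on the complete graph, where the hopping has rank one, the extended ground state is replaced by a localized one through an avoided crossing. We know of no proof or disproof of the conjecture of Ref.~\cite{Malyshev}.

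Here we determine the spacing exponent of the chain for all $1<\mu<3/2$, from zero disorder up to and including the transition. It depends on the correlation dimension of the state, and the conjecture holds in only a part of the critical region. The reason is an avoided crossing with a state bound by a rare fluctuation of the site energies.

The model is the open chain $\Lambda=\{1,\dots,N\}$ with
\be
{\cal H}=\sum_{n\in\Lambda}Wv_n|n\rangle\langle n|+\sum_{m,n\in\Lambda}J_{mn}|m\rangle\langle n|\ ,
\qquad J_{mn}=|m-n|^{-\mu},\quad J_{nn}=0\ ,
\ee
where $1<\mu<3/2$ and $v$ is uniformly distributed in the cube $[-1/2,1/2]^N$. A sample is a choice of $v$, and $W$ is varied with $v$ fixed. The uppermost level is simple by the Perron-Frobenius theorem. Its normalized eigenvector $\psi$ is positive and continuous in $W$, and equals $\psi_0$ at $W=0$. Let $S$ be the distance between the two uppermost levels, and put
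\be
I_q=\sum_n\psi_n^{2q}\ ,\qquad M=\max_n\psi_n\ ,\qquad W_c=\inf\{W:(\psi,\psi_0)^2\le1/2\}\ .
\ee
Thus $I_2$ is the inverse participation ratio, and $W_c$ is the transition point of the sample. Finally, let $C_\mu=\omega_2-\omega_1>0$, where $0<\omega_1<\omega_2$ are the lowest eigenvalues in $L^2(0,1)$ of the fractional Laplacian with the form
\be
\cQ(F)=\frac12\iint_{\mathbb R^2}\frac{(F(s)-F(t))^2}{|s-t|^{\mu}}\,ds\,dt\ ,\qquad F=0\ \text{outside}\ (0,1)\ .
\ee

Throughout, $N$ is large, $\langle\cdot\rangle$ is the disorder average, and $c,C$ are positive constants that may change from line to line. With $\Omega=N^{1/\ln\ln N}=N^{o(1)}$, we write $X\lesssim Y$ for $X\le\Omega^CY$, and $X\approx Y$ if also $Y\lesssim X$. Powers of $\ln N$ can be dropped in such relations.

\medskip
\noindent{\it Theorem 1.} With probability tending to one, $c(\ln N)^{1-\mu}\le W_c\le C(\ln N)^{1-\mu}$, and the following statements hold simultaneously for all $0\le W\le W_c$.

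(a) For each fixed $q\ge1$,
\be
S\approx\min\Big\{\frac1{N^{\mu-1}},\ \frac1{M\sqrt N}\Big\}\ ,\qquad I_q\approx N^{1-q}+M^{2q}\ .
\label{main}
\ee

(b) $M\approx N^{-1/2}$ up to a disorder $(1-o(1))W_c$, whereas $M\approx1$ at $W=W_c$.

(c) If $M\le N^{\mu-3/2-\eta}$ with a fixed $\eta>0$, then $S=(C_\mu+o(1))N^{1-\mu}$.

\noindent In addition, $\langle S\rangle=(C_\mu+o(1))N^{1-\mu}$ uniformly for $W\le c(\ln N)^{1-\mu}$.
\medskip

By continuity, the sample passes through critical states with $I_2=N^{-D_2+o(1)}$ for every $0\le D_2<1$ as $W$ rises to $W_c$. For these states $M=N^{-D_2/4+o(1)}$, so that $S=N^{-\lambda+o(1)}$ with
\be
\lambda=\max\Big\{\mu-1,\ \frac{2-D_2}{4}\Big\}\ .
\label{law}
\ee
For $D_2>6-4\mu$ even the prefactor of the spacing is the bare one. At $W_c$ one has $\lambda=1/2$. The second theorem concerns disorder that does not depend on the size.

\medskip
\noindent{\it Theorem 2.} For fixed $W>0$ there is no $\lambda>0$ such that $\langle S\rangle=O(N^{-\lambda})$.
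\medskip

To prove Theorem 1 we first find the rare regions that are close to binding a state, and lower their site energies. We then show that the remaining disorder, to leading order, only shifts the uppermost levels. Finally we restore the rare regions as a perturbation of small rank.

Put $\alpha=\mu-1\in(0,1/2)$ and
\be
R=\ln N\ ,\qquad b=\lfloor R^{1/2}\rfloor\ ,\qquad \ell=\lfloor R^{1+\alpha/4}\rfloor\ ,\qquad \delta=(\ln R)^{-5}\ .
\ee
Extend $v$ to $\mathbb Z$ with period $N$, and write $[g]=N^{-1}\sum_{x\in\Lambda}g_x$. Define
\be
(Kf)_x=\sum_{y\in\mathbb Z}J_{xy}(f_x-f_y)\ ,\qquad
\cE_u(f)=\frac12\sum_{x,y\in\mathbb Z}J_{xy}u_xu_y(f_x-f_y)^2\ ,\qquad\cE=\cE_1\ .
\ee
The matrix $h=2\zeta(\mu)-{\cal H}$ is the restriction of $K-Wv$ to $\Lambda$. If $e_1<e_2\le\dots$ are its eigenvalues, then $S=e_2-e_1$, and $\psi$ is its ground state.

We use three elementary facts about finitely supported $f$. First, expanding the squares gives, for bounded $u$,
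\be
\cE(uf)=\cE_u(f)+\sum_xf_x^2u_x(Ku)_x\ .
\label{GS}
\ee
Second, for any finite set $D$,
\be
\sum_{x\in D}f_x^2\le C|D|^\alpha\cE(f)\ .
\label{Sob}
\ee
Indeed, the Fourier symbol of $K$ is at least $c|k|^\alpha$, so $g=f1_D$ obeys $\|g\|^4=(f,g)^2\le C\cE(f)\int|\hat g|^2|k|^{-\alpha}dk$. Split the integral at $|k|=1/|D|$ and use $|\hat g|^2\le|D|\,\|g\|^2$ for small $k$. Third,
\be
\frac1b\sum_{j=0}^{b-1}\sum_x(f_{x+j}-f_x)^2\le b^\alpha\cE(f)\ .
\label{shift}
\ee
For the moving average $\bar v_x=b^{-1}\sum_{j=0}^{b-1}v_{x+j}$, Eq.~(\ref{shift}) and the Cauchy-Schwarz inequality yield
\be
|(v-\bar v,f^2)|^2\le b^\alpha\cE(f)\,\|f\|^2\ ,\qquad |(v-\bar v,f)|^2\le b^\alpha\cE(f)\,|{\rm supp}\,f|\ .
\label{smooth}
\ee

We now locate the rare regions. A {\it box} $B$ is any interval of $\ell$ sites, and $B^*$ is the concentric interval of $3\ell$ sites. Call $v$ {\it regular} if $\sum_{x\in B}\Phi(\bar v_x)\le4R$ for all boxes and for both functions
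\[
\Phi(t)=t^2\ ,\qquad \Phi(t)=(\ln\ln R-1)\,1\{t>1/2-1/\ln R\}\ .
\]
Each satisfies $\langle e^{b\Phi(\bar v_x)}\rangle\le3$: the first by Hoeffding's inequality, the second because $\Prob(\bar v_x>1/2-t)\le(bt)^b/b!\le(et)^b$. The $\bar v_x$ with $x\in B$ in one residue class modulo $b$ are independent. Jensen's inequality over the classes thus gives $\langle\exp\sum_B\Phi(\bar v_x)\rangle\le3^{\ell/b+1}=N^{o(1)}$. Hence $v$ is regular with probability at least $1-N^{-2}$.

The binding strength of a box is
\be
\beta_B(v)=\max\{(v,f^2):\ {\rm supp}\,f\subset B^*,\ \cE(f)=1\}\ .
\ee
It is convex and nondecreasing in $v$. Its distribution has no atoms, since each level set lies in the zero set of a nonzero polynomial. Define $\beta_*$ by $\Prob(\beta_B>\beta_*)=\Omega/N$. Let $\cZ$ be the union of all $B^*$ with $\beta_B>\beta_*$, and let $\hat\beta=\max_B\beta_B$.

\medskip
\noindent{\it Lemma 1.} One has $cR^\alpha\le\beta_*\le CR^\alpha$, and $\hat\beta\le CR^\alpha$ for regular $v$. With probability tending to one, $\hat\beta>(1+4\delta)\beta_*$, and $\cZ\cap\Lambda$ consists of at most $\Omega^2$ sites, all farther than $N/\Omega^2$ from the ends of the chain.
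\medskip

{\it Proof.} Let $v$ be regular, and let $f$ be supported in $B^*$ with $\cE(f)=1$. By Eqs.~(\ref{Sob}) and (\ref{smooth}), $|(v-\bar v,f^2)|\le C(b\ell)^{\alpha/2}=o(R^\alpha)$. At most $12R/t^2$ sites of $B^*$ have $\bar v_x>t$, so
\be
\sum_{x:\,0<\bar v_x\le\tau}\bar v_xf_x^2\le\int_0^\tau C(R/t^2)^\alpha dt\le C\tau^{1-2\alpha}R^\alpha\ .
\label{layer}
\ee
Taking $\tau=1/2$ gives both upper bounds. For the lower bound, $v\ge1/4$ on a given interval of $\lceil R/4\rceil$ sites with probability exceeding $N^{-1/2}$, and the indicator of that interval has $\cE\le CR^{1-\alpha}$. The statements about $\cZ$ follow from Markov's inequality and a union bound.

Suppose now that also $(v,f^2)>\beta_*$. Fix a small constant $\tau$ and let
\[
D=\{x\in B^*:\ \tau<\bar v_x\le1/2-1/\ln R\}\ ,\qquad |D|\le CR\ .
\]
Only $o(R)$ sites of $B^*$ have a larger $\bar v_x$. Equations~(\ref{Sob}) and (\ref{layer}) therefore give $\sum_Df_x^2\ge cR^\alpha$, and so $\sum_D(1/2-\bar v_x)f_x^2\ge cR^\alpha/\ln R$. Insert the definition of $\bar v$, and use $f_x^2\le2f_{x+j}^2+2(f_{x+j}-f_x)^2$ with Eq.~(\ref{shift}). For some translate of $D$ this gives
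\[
\sum_{x\in D+j}(1/2-v_x)f_x^2\ge cR^\alpha/\ln R\ .
\]
The $k=\lceil R/\ln^3R\rceil$ largest terms add up to at least $cR^\alpha/\ln^4R$. Replacing $v_x$ by $(v_x+1/2)/2$ at those sites thus raises $\beta_B$ above $(1+4\delta)\beta_*$. There are at most $(3\ell+1)^k$ such replacements, each an injective map of the cube with Jacobian at least $2^{-k}$. Consequently
\[
\Prob\big(\beta_B>(1+4\delta)\beta_*\big)\ge(6\ell+2)^{-k}\,(\Omega/N-N^{-2})\ge\Omega^{1/2}/N\ .
\]
The chain contains $\lfloor N/3\ell\rfloor$ disjoint intervals $B^*$, which are independent, and $\Omega^{1/2}/\ell\to\infty$. $\square$
\medskip

Next we weaken the rare regions. For $W\le W_1=(1-\delta)/\beta_*$ put $W'=\lfloor NW\rfloor/N$. Let $\tilde v$ be the point nearest to $v$, in the Euclidean norm, of the closed convex set
\be
\{v'\in[-1/2,1/2]^N:\ W'\beta_B(v')\le1-\delta\ \text{for all}\ B\}\ .
\label{convex}
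\ee
The map $v\mapsto\tilde v$ does not increase distances, and it commutes with cyclic shifts. Moreover,
\be
\tilde v\le v\ ,\qquad \tilde v=v\ \text{outside}\ \cZ\ ,\qquad \tilde v=v\ \text{everywhere if}\ W\hat\beta\le1-\delta\ .
\label{proj}
\ee
To see this, note that $\min(\tilde v,v)$ belongs to the set (\ref{convex}) and is no farther from $v$, so it equals $\tilde v$. The same argument then applies to the vector that equals $\tilde v$ on $\cZ$ and $v$ elsewhere.

The main step is to find an almost constant positive solution for the potential $\tilde v$. Call $(v,W)$ {\it admissible} if $W\le W_1$, $v$ is regular, and $\tilde v\neq v$ on at most $\Omega^2$ sites of $\Lambda$.

\medskip
\noindent{\it Lemma 2.} There are $\kappa=R^{o(1)}$ and $c_0>0$ such that, outside an event of probability $N^{-2}$, the following holds for all admissible $(v,W)$. There exist a number $E\ge-R^{-c}\ell^{-\alpha}$ and an $N$-periodic function $u$, with $[u]=1$ and all box averages in $[1/2,2]$, such that
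\be
0\le(K-W\tilde v-E)u\le N^{-\alpha-c}u\ ,\qquad c\ell^{-\alpha}\le u\le\kappa\ ,\qquad[(u-1)^2]\le R^{-c_0}\ .
\label{u}
\ee

{\it Proof.} Assume $W=W'$ until the last step. For $E\ge-1$ such that $K-W\tilde v-E$ is positive definite on $N$-periodic functions, define $u>0$ and $m>0$ by
\be
(K-W\tilde v-E)u=m\ ,\qquad[u]=1\ .
\label{land}
\ee
Up to normalization, $u$ is the landscape function of Ref.~\cite{Filoche}. Call $u$ {\it flat} if all its box averages lie in $[1/2,2]$. We shall show that flatness improves itself, and then raise $E$ in small steps.

The Cauchy-Schwarz inequality gives $m\le[(K-W\tilde v-E)1]=-E-W[\tilde v]$. Regularity gives $[\,|\bar v|\,]\le2(R/\ell)^{1/2}$. For admissible data, therefore,
\be
E+m\le m_0\ ,\qquad m_0=3W_1(R/\ell)^{1/2}\le R^{-c}\ell^{-\alpha}\ .
\label{m0}
\ee

(i) {\it A flat $u$ is bounded by $\kappa$.} We use De Giorgi's level set method~\cite{DGN}. Where $u\ge1$, Eqs.~(\ref{land}) and (\ref{m0}) give $Ku\le(W\tilde v+m_0)u$. For $t\ge1$ put $w=(u-t)_+$, so that $Kw\le Ku$ where $w>0$. Let $0\le\chi_B\le1$ equal one on $B$, vanish outside $B^*$, and have slope at most $1/\ell$. Set
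\[
s=s(t)=\max_B|B\cap\{u>t\}|\le2\ell/t\ ,\qquad Y=\max_B\cE(w\chi_B)\ .
\]
For the box that attains $Y$, put $f=w\chi_B$ and $g=\chi_Bf$. Equation~(\ref{GS}) gives
\be
Y\le W(\tilde v,f^2)+\cE_w(\chi_B)+m_0\|f\|^2+t\,(Wv+m_0,g)\ .
\label{cacc}
\ee
The first term is at most $(1-\delta)Y$, by the definition of $\tilde v$. Since $J_{xy}\min\{1,|x-y|^2/\ell^2\}\le C(\ell+|x-y|)^{-\mu}$, Eq.~(\ref{Sob}) gives
\[
\cE_w(\chi_B)\le C\ell^{-\mu}\Big(\max_{B'}\sum_{x\in B'}w_x\Big)^2\le C(s/\ell)^\mu Y\ ,\qquad m_0\|f\|^2\le C(s/\ell)^\alpha Y\ .
\]
These two terms add up to at most $\delta Y/2$ if $t\ge t_0=(C/\delta)^{1/\alpha}$.

The function $g$ is supported on at most $3s$ sites. It obeys $\|g\|^2\le Cs^\alpha Y$ and $\cE(g)\le2Y+C\ell^{-\alpha}\|f\|^2\le CY$. By regularity and Eq.~(\ref{smooth}),
\[
(Wv+m_0,g)\le C\big(WR^{1/2}s^{\alpha/2}+W(sb^\alpha)^{1/2}+m_0s^{(1+\alpha)/2}\big)Y^{1/2}\le CR^{1/2-\alpha}s^{\alpha/2}Y^{1/2}\ ,
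\]
where we used $s\le\ell$ and $\ell^{1-\alpha}b^\alpha\le R$. Thus Eq.~(\ref{cacc}) yields $Y\le C\delta^{-2}t^2R^{1-2\alpha}s^\alpha$. For $t'\ge2t$, Eq.~(\ref{Sob}) gives $t'^2s(t')^{1-\alpha}\le CY$. With $\sigma=s/R$ and $\Gamma=C/\delta$ we obtain
\be
\sigma(t')^{1-\alpha}\le(\Gamma t/t')^2\,\sigma(t)^\alpha\ ,\qquad t'\ge2t\ge2t_0\ .
\label{iter}
\ee
In particular $\sigma(\Gamma t)\le\sigma(t)^{\alpha/(1-\alpha)}$, and the exponent is smaller than one. Starting from $\sigma(t_0)\le\ell/R$, after $O(\ln\ln R)$ steps we reach a level $t_1=R^{o(1)}$ with $\sigma(t_1)\le2$.

Suppose that $u$ attains its maximum $2t'\ge4t_1$ at $x$, and let $s'=s(t')\le\ell/2$. At least $s'$ of the $2s'$ sites starting at $x$ have $u\le t'$. Hence $s'(2s')^{-\mu}t'\le(Ku)_x\le CR^{-\alpha}t'$, which means $\sigma(t')\ge c$. Equation~(\ref{iter}) with $t=t_1$ now bounds $t'$. In all cases $u\le\kappa=C\Gamma t_1=R^{o(1)}$.

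(ii) {\it Flatness improves itself.} Fix $W$ and $E$, and put $m_*=N^{-(2\alpha+1)/4}$, a power of $N$ strictly between $N^{-1/2}$ and $N^{-\alpha}$. Let ${\cal G}$ be the set of admissible $v$ for which $u$ exists, is flat, and has $m\ge m_*/2$. Consider
\[
F_B=\ln\sum_{x\in B}\big((K-W\tilde v-E)^{-1}1\big)_x\ .
\]
This is a convex function of $\tilde v$ on the convex domain where the operator is positive definite, because the Feynman-Kac formula expresses the sum as a mixture of exponentials of linear functions.

To bound its gradient, write
\be
K(ug)=gKu+\cL g\ ,\qquad(\cL g)_x=\sum_yJ_{xy}u_y(g_x-g_y)\ .
\label{prod}
\ee
On periodic functions $e^{-t\cL}$ is a Markov semigroup, symmetric with respect to the weight $u$. Denote the weighted norms over one period by $\|\cdot\|_{1,u}$ and $\|\cdot\|_{2,u}$. Let $p=1_B/\sum_Bu-1/N$, extended periodically. Differentiating the resolvent and using Eq.~(\ref{prod}), we find
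\be
\frac{\partial F_B}{\partial\tilde v_y}=Wu_y^2\Big(\frac1{mN}+\big((\cL+m)^{-1}p\big)_y\Big)\ .
\label{grad}
\ee

For $\ell\le r\le N$, divide $\Lambda$ into intervals of length between $r$ and $3r$. Let $f^{(r)}$ be the $u$-weighted average of $f$ on each interval. Each interval $I$ has weight at least $r/4$, and $J_{xy}\ge(3r)^{-\mu}$ for distinct sites in it. Writing the variance as a double sum gives
\be
\|f-f^{(r)}\|_{2,u}^2\le Cr^\alpha\sum_I\sum_{x,y\in I}J_{xy}u_xu_y(f_x-f_y)^2\ ,\qquad
\|f^{(r)}\|_{2,u}^2\le\frac4r\|f\|_{1,u}^2\ .
\label{Poin}
\ee
Following Nash~\cite{DGN}, apply this to $f=e^{-t\cL}p$ and put $n(t)=\|f\|_{2,u}^2\le2/\ell$. Since $\|f\|_{1,u}\le2$, we get $n\le-Cr^\alpha n'+16/r$. This remains true for $r>N$, because $f$ has zero weighted mean and a single interval can be used. The choice $r=32/n$ gives $n'\le-cn^{1+\alpha}$, so $n(t)\le C(\ell^\alpha+t)^{-1/\alpha}$. As $\alpha<1/2$,
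\[
\|(\cL+m)^{-1}p\|_{2,u}\le\int_0^\infty n(t)^{1/2}dt\le C\ell^{\alpha-1/2}\ .
\]
On ${\cal G}$ the Euclidean norm of the gradient (\ref{grad}) is therefore at most
\[
CW\kappa^{3/2}\Big(\ell^{\alpha-1/2}+\frac1{m_*\sqrt N}\Big)\le L=R^{-1/2-2c_1}\ ,\qquad c_1>0\ .
\]

A convex function lies above its tangent planes, so gradient bounds at two points bound the difference of its values there. Hence $v\mapsto F_B$ is $L$-Lipschitz on ${\cal G}$. Extend it to the cube with the same constant. Any $L$-Lipschitz function on the unit cube deviates from its mean by more than $\tau$ with probability at most $2e^{-\tau^2/2L^2}$~\cite{Ledoux}. Take $\tau=R^{-c_1}$. The set ${\cal G}$ is shift invariant, so one mean value serves for all boxes. Since $[u]=1$, we conclude that outside an event of probability $2N\exp(-R^{1+2c_1}/2)$,
\be
v\in{\cal G}\quad\Longrightarrow\quad\text{all box averages of $u$ equal }1+O(R^{-c_1})\ .
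\label{improve}
\ee

(iii) {\it Raising the energy.} Discard these events for all $W\le W_1$ and $|E|\le1$ that are multiples of $1/N$. Their total probability is less than $N^{-2}$. At $E=-1$ the maximum principle gives $u=1+O(W)$ and $m=1+O(W)$.

Suppose that at some $E$ the function $u$ is flat and $m\ge m_*$. Then Eq.~(\ref{improve}) applies. The function $z=u/m$ obeys
\[
(K-W\tilde v-E)^{-1}z\le\|z\|_\infty z\ ,\qquad\|z\|_\infty\le\kappa/m_*=o(N)\ .
\]
The resolvent has nonnegative entries. By its Neumann series, replacing $E$ with $E+1/N$ keeps the operator positive definite and multiplies $z$ pointwise by $1+o(1)$. So $v$ lies in ${\cal G}$ at the new energy as well. By Eq.~(\ref{m0}), the process reaches $m<m_*$ before $E=1$. We stop at the first such energy, where Eq.~(\ref{improve}) still applies.

(iv) {\it The remaining bounds.} Equation~(\ref{land}) gives $Cu_x\ge\sum_yJ_{xy}u_y\ge\ell^{-\alpha}/2$. Let $\cD=[uKu]$. Average Eq.~(\ref{land}) against $u$ and against $1$. Use $\tilde v\le v$, Eq.~(\ref{m0}), and the periodic version of Eq.~(\ref{smooth}). The result is
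\[
\cD\le2\kappa^2m_0+W\kappa(b^\alpha\cD)^{1/2}\ ,\qquad -E\le m+\kappa m_0+W(b^\alpha\cD)^{1/2}\ .
\]
Both $m_0$ and $W^2b^\alpha$ are at most $R^{-c}\ell^{-\alpha}$. The same is therefore true of $\cD$ and $-E$, with a smaller $c$. As in Eq.~(\ref{shift}), the mean square deviation of $u$ from its moving average over $\ell$ sites is at most $\ell^\alpha\cD$. Together with Eq.~(\ref{improve}), this proves the last bound in Eq.~(\ref{u}). Finally, for general $W$ take the solution found for $W'$ and lower $E$ by $1/N$. The residual then lies between $0$ and $m+2u/N\le N^{-\alpha-c}u$. $\square$
\medskip

We can now compare the weakened chain with the bare one. Let $\tilde h$ be the restriction of $K-W\tilde v$ to $\Lambda$, with eigenvalues $\tilde e_k$ and normalized ground state $\phi>0$. Put $A=\tilde h-E$, and let $1_x$ be the unit vector at site $x$.

\medskip
\noindent{\it Lemma 3.} Uniformly over the data for which the conclusion of Lemma 2 holds,
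\be
N^\alpha(\tilde e_k-E)\to\omega_k\quad(k=1,2)\ ,\qquad\|\phi-\psi_0\|\to0\ ,
\label{hom}
\ee
\be
\|\phi\|_\infty\lesssim N^{-1/2}\ ,\qquad\|A^{-1}1_x\|\lesssim1\quad(x\in\Lambda)\ .
\label{heat}
\ee

{\it Proof.} Take any sequence of such data. Identify a function $f$ on $\Lambda$ with the step function $f_{\lceil Nt\rceil}$ on $(0,1)$, and put $\cQ_N(f)=N^{\alpha-1}\cE_u(f)$. By Eqs.~(\ref{GS}) and (\ref{u}), the Rayleigh quotient of $N^\alpha A$ at $uf$ is $\cQ_N(f)/[u^2f^2]+o(1)$.

Let $F$ be smooth with compact support in $(0,1)$; such functions form a core for $\cQ$. For $f_x=F(x/N)$ we have $J_{xy}(f_x-f_y)^2\le C(N+|x-y|)^{-\mu}$. Since $u\to1$ in mean square, $\cQ_N(f)\to\cQ(F)$ and $[u^2f^2]\to\|F\|^2$. The min-max principle gives $\limsup N^\alpha(\tilde e_k-E)\le\omega_k$.

Conversely, let $\cQ_N(f)$ be bounded. The terms of $\cE_u$ that join $\Lambda$ to $\Lambda+N$ show that $[uf^2]\le C$, and hence $|f^{(r)}|^2\le CN/r$. Equation~(\ref{Poin}) gives $[u(f-f^{(r)})^2]\le C(r/N)^\alpha$. For $r=NR^{-c_0/2}$, these bounds and Eq.~(\ref{u}) show that both $uf$ and $\sqrt u f$ are within $o(1)$ of $f^{(r)}$ in $L^2(0,1)$. For $r=\tau N$ with fixed $\tau$, they show that $\sqrt u f$ is within $C\tau^{\alpha/2}+o(1)$ of a bounded function with at most $1/\tau$ steps. So the sequence $uf$ is precompact in $L^2(0,1)$.

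Along a subsequence, $uf\to F$ and $u\to1$ almost everywhere, and Fatou's lemma gives $\cQ(F)\le\liminf\cQ_N(f)$. Apply this to the two lowest eigenvectors and their linear combinations. It yields the matching lower bounds on the eigenvalues, and shows that $\sqrt N\phi$ tends to the positive ground state of $\cQ$. The case $W=E=0$, $u=1$ is included, so $\sqrt N\psi_0$ has the same limit. This proves Eq.~(\ref{hom}).

For Eq.~(\ref{heat}), note that $A$ has nonpositive off-diagonal entries and $A(u1_\Lambda)\ge0$. Hence $e^{-tA}u\le u$, and $g=e^{-tA}1_x$ has $\|g\|_1\lesssim1$. Equations~(\ref{GS}), (\ref{Sob}) and (\ref{u}) give $\sum_Dg^2\lesssim|D|^\alpha(g,Ag)$. Choosing for $D$ the $\lfloor r\rfloor$ sites where $g$ is largest, we get $\|g\|^2\lesssim r^\alpha(g,Ag)+1/r$ for all $r>0$. Nash's argument, as in step (ii), gives $\|g\|\lesssim(1+t)^{-1/(2\alpha)}$. Integration over $t$ bounds $\|A^{-1}1_x\|$. The inequality $\phi_xe^{-t(\tilde e_1-E)}\le\|g\|$ at $t=N^\alpha$ bounds $\phi_x$. $\square$
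\medskip

{\it Proof of Theorem 1.} If $W\le cR^{-\alpha}$ and $v$ is regular, then $\tilde v=v$. Equation~(\ref{hom}) gives $S=(C_\mu+o(1))N^{-\alpha}$ outside an event of probability $2N^{-2}$. Since $S$ is bounded, the statement about $\langle S\rangle$ follows.

From now on $v$ is regular and the conclusions of Lemmas 1 and 2 hold, so every $W\le W_1$ is admissible. We begin with the participation ratios and the position of the transition. Write $h=\tilde h-U$, where $U=W(v-\tilde v)$ is supported in $\cZ$ and $0\le U\le1$. Put
\[
\Delta=\tilde e_1-e_1\ge0\ ,\qquad a=(\phi,\psi)>0\ ,\qquad\psi=a\phi+\psi^\perp\ .
\]
Project the equation $(\tilde h-e_1)\psi=U\psi$ onto $\phi$ and onto its orthogonal complement. For $k\ge2$, Eq.~(\ref{hom}) gives $\tilde e_k-e_1\ge c(\tilde e_k-E)$. Also $\|U\psi\|_1\lesssim M$. Therefore Eq.~(\ref{heat}) yields
\be
a\Delta=(\phi,U\psi)\lesssim\frac M{\sqrt N}\ ,\qquad\|\psi^\perp\|\le C\|A^{-1}U\psi\|\lesssim M\ .
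\label{two}
\ee
It follows that $\|\psi\|_{2q}\le\|\phi\|_{2q}+\|\psi^\perp\|\lesssim N^{(1-q)/(2q)}+M$. Any unit vector has $I_q\ge\max\{N^{1-q},M^{2q}\}$. This proves the second relation in Eq.~(\ref{main}).

Let $W_\pm=(1\pm\delta)/\hat\beta$. By Lemma 1, $W_+\le W_1$. For $W\le W_-$ we have $U=0$, so $M\approx N^{-1/2}$ and $(\psi,\psi_0)\to1$. At $W_+$ use as a trial function the maximizer $f$ that defines $\hat\beta$; by Lemma 1 it can be placed inside $\Lambda$. It has $(f,hf)=-\delta\cE(f)$, so $e_1\le-c\delta\ell^{-\alpha}$. On the other hand, $\tilde e_1\ge E\ge-R^{-c}\ell^{-\alpha}$. Thus $\Delta\gtrsim1$, and Eq.~(\ref{two}) gives $(\psi,\psi_0)=a+o(1)\to0$. We conclude that
\be
W_-<W_c<W_+\ ,
\ee
and $W_c$ is of order $R^{-\alpha}$. At $W_c$ we have $\|\psi^\perp\|^2=1/2+o(1)$, so $M\approx1$ by Eq.~(\ref{two}). This proves (b).

We turn to the spacing for $W\le W_c$. Here $a\ge1/2$, so $\Delta\lesssim M/\sqrt N$ and $\Delta=o(N^{-\alpha})$. Since $U\ge0$,
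\be
S\le\tilde e_2-e_1=(C_\mu+o(1))N^{-\alpha}\ ,\qquad S\,(1-a^2)\le(\phi,(h-e_1)\phi)\le\Delta\ .
\label{upper}
\ee
If $M\ge2\|\phi\|_\infty$, then $1-a^2=\|\psi^\perp\|^2\ge M^2/4$, and so $S\lesssim1/(M\sqrt N)$. Otherwise $M\sqrt N\lesssim1$, and this bound is trivial. The upper bound on $S$ in Eq.~(\ref{main}) is proved.

For the lower bound we use the fact that every hopping integral in the chain exceeds $N^{-\mu}$. Let $P$ be the matrix with all entries equal to $N^{-\mu}$. It has rank one and norm $N^{-\alpha}$. Put
\[
\tilde T=\tilde h+P-e_1\ ,\qquad T=\tilde T-U=h+P-e_1\ .
\]
The off-diagonal entries of $\tilde T$ are negative. Since $\|\phi\|_1\ge1/\|\phi\|_\infty$, we have $\tilde T\phi\ge N^{-\mu}\|\phi\|_\infty^{-2}\phi$ pointwise. Hence $\tilde T$ is positive definite, $G=\tilde T^{-1}$ has nonnegative entries, and $\|G\|\lesssim N^\alpha$. The difference $\tilde T-A=P+E-e_1$ has norm $O(N^{-\alpha})$. The identity $G=A^{-1}-G(\tilde T-A)A^{-1}$ then gives
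\be
\|G1_x\|\lesssim1\ ,\qquad\|GU^{1/2}\|\lesssim1\ .
\label{Gcol}
\ee

Let $\chi_x={\rm dist}(x,\mathbb Z\setminus\Lambda)/N$. As $\alpha<1$, we have $\sum_yJ_{xy}|\chi_x-\chi_y|\le CN^{-\alpha}$. Equations~(\ref{u}) and (\ref{prod}) thus give $\tilde T(u\chi)\lesssim N^{-\alpha}$ pointwise. Applying $G$, we get $G1\gtrsim N^\alpha u\chi$. By Lemma 1, this means $G1\gtrsim N^\alpha$ on $\cZ\cap\Lambda$. Furthermore, $\|\psi\|_1\ge a/\|\phi\|_\infty\gtrsim\sqrt N$. The eigenvalue equation $\tilde T\psi=U\psi+P\psi$ now gives
\be
\psi-GU\psi=N^{-\mu}\|\psi\|_1\,G1\gtrsim N^{-1/2}\quad\text{on }\cZ\cap\Lambda\ .
\ee
So $GU\psi\le(1-\theta)\psi$ on the support of $U$, with $\theta\gtrsim1/(M\sqrt N)$. The Birman-Schwinger matrix $U^{1/2}GU^{1/2}$ is symmetric with nonnegative entries. The Schur test with the vector $U^{1/2}\psi$ bounds its norm by $1-\theta$. Therefore $T$ is positive definite and, by Eq.~(\ref{Gcol}),
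\be
\|T^{-1}-G\|=\big\|GU^{1/2}\,(1-U^{1/2}GU^{1/2})^{-1}\,U^{1/2}G\big\|\lesssim M\sqrt N\ .
\label{BS}
\ee
Because $P$ has rank one, the lowest eigenvalue of $h+P$ does not exceed $e_2$. Hence
\[
S\ge\frac1{\|T^{-1}\|}\gtrsim\frac1{N^\alpha+M\sqrt N}\ ,
\]
which completes the proof of (a).

For (c), put $X=N^{-\alpha}-P$, so that $0\le X\le N^{-\alpha}$. Both $T+X$ and $\tilde T+X$ are at least $N^{-\alpha}$. In the identity
\[
(T+X)^{-1}-(\tilde T+X)^{-1}=\big\{(T+X)^{-1}T\big\}\,(T^{-1}-G)\,\big\{\tilde T(\tilde T+X)^{-1}\big\}
\]
the factors in braces therefore have norm at most 2. Under the hypothesis of (c), Eq.~(\ref{BS}) shows that the difference has norm $o(N^\alpha)$. Comparing the second largest eigenvalues of the two inverses, we find
\[
\frac1{S+N^{-\alpha}}=\frac1{\tilde e_2-e_1+N^{-\alpha}}+o(N^\alpha)\ .
\]
Together with Eq.~(\ref{upper}), this gives $S=(C_\mu+o(1))N^{-\alpha}$. $\square$
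\medskip

{\it Proof of Theorem 2.} Constants may now depend on $W$ and $\lambda$. Put $d_N=\langle e_1\rangle+W/2\ge0$. Then $d_N\to0$, because long chains contain long runs of sites with $v_x$ close to $1/2$.

With probability at least $1-N^{-2}$, every site $x$ has a site $y\in\Lambda$ with $v_y\le0$ within distance $\lceil5R\rceil$. The eigenvalue equation gives $\psi_y\ge cR^{-\mu}\psi_x$ for such a pair. Since $e_1+W/2\ge(W/2)\sum_{v_y\le0}\psi_y^2$, it follows that
\be
d_N\ge cR^{-2\mu-1}\ .
\label{dlow}
\ee

Suppose that $\langle S\rangle=O(N^{-\lambda})$ with $0<\lambda<1$, and put $p=N^{-\lambda/3}$. Vary one $v_y$ with the others fixed. The level $e_1$ is concave in $v_y$, with slope $-W\psi_y^2$. By interlacing with the matrix in which site $y$ is deleted, every value of $e_2$ is at least every value of $e_1$. So if $\psi_y^2\ge p$ for some $v_y\le0$, then $\psi_y^2\ge p$ and $S\ge Wp/4$ for all $v_y\ge1/4$. At most $1/p$ sites have $\psi_y^2\ge p$, and hence
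\[
\sum_y\Prob(v_y\le0,\ \psi_y^2\ge p)\le2\sum_y\Prob(\psi_y^2\ge p,\ S\ge Wp/4)\le\frac{8\langle S\rangle}{Wp^2}\le Cp\ .
\]
With the bound $\psi_y\ge cR^{-\mu}\psi_x$, this gives $\langle I_2\rangle\le\langle M^2\rangle\le CR^{2\mu}p$. The Poincar\'e inequality on the cube then gives ${\rm Var}\,e_1\le W^2\langle I_2\rangle\le N^{-c}$.

For even $N$, cover a chain of $2N$ sites by its left, central and right subchains of $N$ sites. Choose functions $\chi_i$ on the chain, supported in these subchains, with slopes at most $C/N$ and $\sum_i\chi_i^2=1$. For the ground state of the long chain,
\[
\sum_i(\chi_i\psi,h\chi_i\psi)-e_1=\frac12\sum_{i,x,y}J_{xy}\psi_x\psi_y(\chi_{i,x}-\chi_{i,y})^2\le CN^{-\alpha}\ .
\]
Thus its $e_1$ is at least the smallest of the three subchain values, minus $CN^{-\alpha}$. Averaging and using the variance bound, we get $d_N-d_{2N}\le CN^{-c}$. Summation over $N,2N,4N,\dots$ gives $d_N\le CN^{-c}$, which contradicts Eq.~(\ref{dlow}). $\square$
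\medskip

In summary, the spacing at the top of the band keeps its bare exponent and prefactor as long as the largest amplitude of the uppermost state stays below $N^{\mu-3/2}$ by a power of $N$. Closer to the transition the spacing is $1/(M\sqrt N)$ up to factors $N^{o(1)}$, as for two levels coupled by a matrix element $N^{-1/2}$. The critical states have $I_q=N^{-\tau_q+o(1)}$ with $\tau_q=\min\{q-1,qD_2/2\}$ for $q\ge1$, and their spacing exponent is given by Eq.~(\ref{law}). These statements are asymptotic, and $D_2$ refers to the state of an individual sample. They do not exclude an approximate critical point at moderate sizes, such as the one seen near $W=11$ in Refs.~\cite{Malyshev,MMD}. The value $D_2=0.66$ reported for $\mu=4/3$ lies almost on the boundary $6-4\mu=2/3$, and Eq.~(\ref{law}) would give $\lambda=0.335$ for it. We do not regard this agreement as a test, since those sizes are far from the regime treated here.

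\end{document}
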